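\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_p}
\newcommand{\tilZ}{\widetilde{\mathbb Z}}
\newcommand{\bv}{\mathbf v}
\newcommand{\cont}{\mathrm{cont}}

\title{A Golod--Shafarevich obstruction to homotopic codescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a necessary condition for a space of finite type, with arbitrary fundamental group, to be good for Bousfield--Kan completion, integrally or at a prime $p$. The number of independent invariant bilinear forms on the first mod $p$ homology of a regular $p$-cover must be at most cubic in the logarithm of the degree. We deduce that a space is bad whenever its mod $p$ Betti numbers satisfy $b_1\geq 2$ and $b_2<b_1^2/4$, and that every Golod--Shafarevich pro-$p$ group has uncountable second homology as a discrete group. We determine the $p$-good finite $2$-complexes of non-positive Euler characteristic and show that a closed orientable $3$-manifold can be good only if its pro-$p$ fundamental group is $p$-adic analytic. The proof counts deformations of surfaces in the completed fundamental group.
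\end{abstract}

\tableofcontents

\section{Introduction}

A left adjoint $L$ defined on pointed spaces offers two ways of rebuilding a space $X$ from $LX$. One can view $LX$ as a coalgebra over the associated comonad and take the primitives of a fibrant replacement, which gives the \emph{derived unit}. One can also totalize the cosimplicial resolution of $X$ by the associated monad, which gives the \emph{completion}. How the two compare is a basic question of homotopic codescent \cite{Hess}. For $L=\tilZ$, $\Sigma^r$ and $\Sigma^\infty$, both recover every simply connected space, by work of Hess and K\k{e}dziorek \cite{HK} and of Blomquist and Harper \cite{BH1}, \cite{BH2}.

The question becomes much harder in the presence of a fundamental group. For $L=\tilZ$, the two constructions agree exactly when $X$ is \emph{$\Z$-good}, i.e., when $X\to\Z_\infty X$ is a homology equivalence. The problem of recognizing the good spaces, over $\Z$ and over $\F$, goes back to Bousfield and Kan \cite{BK}.

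In this article we establish an obstruction to goodness that requires no hypothesis on the fundamental group. Let $X$ be connected and of finite type, and let $R$ be $\Z$ or $\F$. We show that if $X$ is $R$-good, or merely if $H_2(R_\infty X;\F)$ is countable, then there is a constant $C$ such that
\begin{equation}\label{eq:main}
\dim\big(H_1(X';\F)\otimes_P H_1(X';\F)\big)\leq C(\ell+1)^3
\end{equation}
for every connected regular cover $X'\to X$ whose deck group $P$ has order $p^\ell$ (Theorem \ref{thm:space}). It follows that the first Betti numbers of these covers grow at most like the square root of the degree, up to a logarithmic factor.

We then prove that \eqref{eq:main} fails for all Golod--Shafarevich groups (Theorem \ref{thm:GS}). In particular, $X$ is bad over both $\Z$ and $\F$ as soon as its mod $p$ Betti numbers, or those of one regular $p$-cover, satisfy
\[
b_1\geq 2\qquad\text{and}\qquad b_2<b_1^2/4.
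\]
This leads to a complete list of the possible $p$-completions of $\F$-good finite $2$-complexes with $\chi\leq0$. It also shows that a closed orientable $3$-manifold is bad unless the pro-$p$ completion of its fundamental group is $p$-adic analytic. We do not obtain a classification of all good finite complexes; Remark \ref{rem:open} describes what is left open.

We first prove the group-theoretic form of \eqref{eq:main}, and then apply it to spaces and to the three comonads above. Appendix \ref{app:spaces} collects what we use about completions of spaces, and Appendix \ref{app:groups} what we use about pro-$p$ groups.

The closest earlier work concerns free groups. Bousfield proved that $S^1\vee S^1$ is $\Z$-bad \cite{B77} and that $S^1\vee S^n$ is $\F$-bad \cite{B92}. Ivanov and Mikhailov proved that the second homology of a non-abelian free pro-$p$ group is uncountable \cite{IM18} and that $S^1\vee S^1$ is $\mathbb Q$-bad \cite{IM19}. See also \cite{Golub} for rational completions of wedges, and \cite{FKRS} and \cite{IM16} for the second homology of other completed groups. The arguments for free groups pass through explicit solvable quotients, which a Golod--Shafarevich group need not have (Example \ref{ex:T}).

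We owe to \cite{B92} and \cite{IM18} the use of the tensor square of a module, and to \cite{IM18} the use of Baire category. Our isotropy lemma is a finite analogue, for Goldman's form on representations of surface groups \cite{Goldman}, of Mumford's argument on zero-cycles \cite{Mumford}. Applying the Golod--Shafarevich inequality to covers of $3$-manifolds is an idea of Lubotzky \cite{Lub}.

\section{Surfaces in complete groups and their deformations}

In this section we prove the group-theoretic form of \eqref{eq:main}. We map a fixed surface group to a complete group $\Gamma$ in uncountably many ways. If $H_2(\Gamma)$ is countable, then many of these maps are homologous for the same reason, which confines their deformations to a few isotropic subspaces. Counting deformations then yields the bound.

Throughout, homology has coefficients in $\F$ unless others are indicated. The homology of a topological group is that of the underlying discrete group, except when marked ``$\cont$''. We write $[g,h]=ghg^{-1}h^{-1}$ and denote the lower central series by $\gamma_n$.

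\subsection{Commutator equations}

\begin{defn}
A \emph{complete group} is either a finitely generated pro-$p$ group or the pronilpotent completion $\lim_n\pi/\gamma_n\pi$ of a finitely generated group $\pi$, with the inverse limit topology. In the second case we say that it is of \emph{integral type}. Generators of a complete group are understood topologically.
\end{defn}

A complete group $\Pi$ is completely metrizable, and its open normal subgroups form a basis at $1$. The quotient by any of them is finitely generated and nilpotent, so the closures $\overline{\gamma_n\Pi}$ converge to $1$. In the integral case these closures are open. A subset generates $\Pi$ if it does so modulo $\overline{\gamma_2\Pi}$.

\begin{notation}
For a closed normal subgroup $M$ of $\Pi$, set $M_1=M$ and $M_{n+1}=\overline{[M_n,\Pi]}$. Then $M_n\subset\overline{\gamma_n\Pi}$, and $[M_n,\overline{\gamma_m\Pi}]\subset M_{n+m}$ by the three subgroups lemma. We call $M$ \emph{admissible} if $\Pi$ is compact or all the quotients $M_n/M_{n+1}$ are discrete.
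\end{notation}

\begin{lem}\label{lem:adm}
If $M$ is open, or is the kernel of a continuous retraction onto a closed subgroup $\Gamma$, then $M$ is admissible.
\end{lem}

\begin{proof}
We may assume that $\Pi$ is of integral type. If $M$ contains $\overline{\gamma_k\Pi}$, then $M_n$ contains the open subgroup $\overline{\gamma_{k+n-1}\Pi}$.

In the second case, $\overline{\gamma_n\Gamma}$ commutes with $M$ modulo $M_{n+1}$. The closed subgroups $M_n\overline{\gamma_n\Gamma}$ of $\Pi=M\rtimes\Gamma$ therefore form a central series. It follows that $M_n=M\cap\overline{\gamma_n\Pi}$, which is open in $M$.
\end{proof}

\begin{notation}
Given elements $x_1,\dots,x_d$ of $\Pi$ and a tuple $z=(a_1,\dots,a_4,c_1,\dots,c_d)$ in $\Pi^{4+d}$, let
\[
w(z)=[a_1,a_2][a_3,a_4][x_1,c_1]\cdots[x_d,c_d].
\]
\end{notation}

The next lemma is a variant of Serre's proof that the commutator subgroup of a finitely generated pro-$p$ group is closed.

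\begin{lem}\label{lem:hensel}
Let $M$ be admissible, and let $z\in\Pi^{4+d}$.
\begin{enumerate}
\item If the $x_j$ generate $\Pi$ and $e\in M_2$, then one can multiply the entries $c_j$ by elements of $M$ to obtain $z'$ with $w(z')=w(z)e$.
\item If the $x_j$ and the $a_i$ together generate $\Pi$ and $e\in M_3$, then one can multiply the entries of $z$ by elements of $M_2$ to obtain $z'$ with $w(z')=w(z)e$.
\end{enumerate}
\end{lem}

\begin{proof}
For $g,h\in\Pi$ and $m,m'\in M_n$,
\begin{equation}\label{eq:comm}
[gm,hm']\equiv[g,h]\,[g,m']\,[m,h]\,[m,m']\pmod{M_{n+2}},
\end{equation}
and the last three factors are central modulo $M_{n+2}$. The commutator map $\Pi\times M_n\to M_{n+1}/M_{n+2}$ is continuous and multiplicative in each variable. For $g_1,\dots,g_k\in\Pi$, consider the homomorphism
\begin{equation}\label{eq:image}
(M_n)^k\to M_{n+1}/M_{n+2}:(m_i)\mapsto\prod_i[g_i,m_i].
\end{equation}
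Its image is closed, by admissibility. The image therefore contains $[g,m]$ for every $m\in M_n$ and every $g$ in the closed subgroup generated by the $g_i$. In particular, \eqref{eq:image} is surjective if the $g_i$ generate $\Pi$.

In case (1), it follows that an error in $M_{n+1}$ can be pushed into $M_{n+2}$ by multiplying the $c_j$ by elements of $M_n$. Do this for $n=1,2,\dots$ and pass to the limit.

In case (2), do the same for $n=2,3,\dots$, modifying all the entries. The term $[m,m']$ lies in $M_{2n}\subset M_{n+2}$, and the $x_j$ and the modified $a_i$ still generate.
\end{proof}

\begin{notation}
For the rest of this section, fix a complete group $\Gamma$ with generators $x_1,\dots,x_d$, and set
\[
Z=\{z\in\Gamma^{4+d}\mid w(z)=1\}.
\]
Let $\Pi$ be obtained from $\Gamma$ by freely adjoining $y_1,\dots,y_4$. This is a free pro-$p$ product if $\Gamma$ is pro-$p$, and the pronilpotent completion of $\pi*F(y_1,\dots,y_4)$ if $\Gamma$ is the pronilpotent completion of $\pi$.

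A continuous homomorphism from $\Gamma$ to itself or to a finite $p$-group extends uniquely to $\Pi$ with prescribed values on the $y_i$. Let $M$ be the kernel of the retraction $\Pi\to\Gamma$ that kills the $y_i$.
\end{notation}

The following proposition lets us deform any point of $Z$ as though it had two trivial handles.

\begin{prop}\label{prop:formal}
For every $z\in Z$ there is a tuple $z^*\in\Pi^{4+d}$, congruent to $z$ modulo $M$, such that $w(z^*)=[y_1,y_2][y_3,y_4]$.
\end{prop}

\begin{proof}
Replace each $a_i$ by $a_iy_i$. By \eqref{eq:comm}, the value of $w$ is then congruent modulo $M_3$ to
\[
[y_1,y_2][y_3,y_4]\cdot[a_1,y_2][y_1,a_2][a_3,y_4][y_3,a_4].
\]
The $a_i$ lie in $\Gamma$, so the last four factors lie in the image of \eqref{eq:image} for $n=1$ and $g_j=x_j$. We can thus cancel them modulo $M_3$ by multiplying the $c_j$ by elements of $M$. Since the $x_j$ and the $a_iy_i$ generate $\Pi$, Lemma \ref{lem:hensel}(2) removes the remaining error.
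\end{proof}

\subsection{Deformations that extend over a filling}

Let $S$ be the fundamental group of the closed orientable surface of genus $d+2$, presented as
\[
S=\big\langle A_i,X_j,C_j\ \big|\ [A_1,A_2][A_3,A_4][X_1,C_1]\cdots[X_d,C_d]\big\rangle,
\]
with fundamental class $[S]\in H_2(S)$. Each $z\in Z$ determines a homomorphism $\rho_z:S\to\Gamma$ sending $A_i$, $X_j$, $C_j$ to $a_i$, $x_j$, $c_j$.

\begin{defn}
Let $\Gamma_0$ be a subgroup of $\Gamma$. A \emph{filling} over $\Gamma_0$ is a group $E$ with homomorphisms $\sigma:S\to E$ and $\tau:\Gamma_0\to E$ such that $\sigma_*[S]\in\tau_*H_2(\Gamma_0)$.

A point $z\in Z$ \emph{extends over $E$} if there is a homomorphism $\phi:E\to\Gamma$ such that $\phi\sigma=\rho_z$ and $\phi\tau$ is the inclusion.
\end{defn}

\begin{lem}\label{lem:baire}
If $H_2(\Gamma)$ is countable, then there exist a subgroup $\Gamma_0$, a filling $E$ over $\Gamma_0$, a point $z\in Z$ and an open normal subgroup $\Delta$ of $\Gamma$ such that
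\begin{enumerate}
\item $E$ is generated by $\tau(\Gamma_0)$ and finitely many further elements, and
\item the points that extend over $E$ are dense in $Z\cap z\Delta^{4+d}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a countable subgroup $\Gamma_0$ such that $H_2(\Gamma_0)\to H_2(\Gamma)$ is surjective. Let $z'\in Z$, and choose $h\in H_2(\Gamma_0)$ with the same image as $[S]$ has under $\rho_{z'}$.

The homomorphism $S*\Gamma_0\to\Gamma$ exhibits $\Gamma$ as a filtered colimit of groups obtained from $S*\Gamma_0$ by adding finitely many generators and relations. Homology commutes with filtered colimits, so $[S]$ and $h$ already agree in one of these groups. That group is a filling satisfying (1), and $z'$ extends over it.

Since $S*\Gamma_0$ is countable, only countably many fillings arise in this way. The space $Z$ is non-empty and closed in $\Gamma^{4+d}$. By Baire's theorem, the points that extend over one of these fillings are therefore dense in a non-empty open subset of $Z$.
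\end{proof}

\begin{notation}\label{notn:U}
Let $U$ be an open normal subgroup of $\Gamma$ such that $P=\Gamma/U$ has order $p^\ell$. Set
\[
V=U/\overline{[U,U]U^p}\qquad\text{and}\qquad Q=\Gamma/\overline{[U,U]U^p},
\]
and let $q:\Gamma\to Q$ be the quotient map. As $U$ is finitely generated, $Q$ is a finite $p$-group and $q$ has open kernel.

We write $V$ additively, as a module over $\Lambda=\F[P]$. Let $\lambda\mapsto\bar\lambda$ be the anti-automorphism of $\Lambda$ that inverts the elements of $P$. Let
\[
D=V\otimes_PV
\]
be the coinvariants of the diagonal action on $V\otimes V$. In $D$ we have $\lambda u\otimes v=u\otimes\bar\lambda v$.
\end{notation}

Fix $z\in Z$ and a tuple $z^*$ as in Proposition \ref{prop:formal}, and let $\bar\rho:S\to P$ be induced by $\rho_z$. For $\bv=(v_1,\dots,v_4)\in V^4$, let $\theta_\bv:\Pi\to Q$ extend $q$ and send $y_i$ to $v_i$.

Since $V$ is abelian, $\theta_\bv$ kills $w(z^*)$. The images of the $x_j$ and of $z^*$ thus define a lift $\rho_\bv:S\to Q$ of $\bar\rho$. Write
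\[
\rho_\bv(s)=\xi_\bv(s)\rho_0(s),
\]
where $\xi_\bv:S\to V$ is a crossed homomorphism.

The map $g\mapsto\theta_\bv(g)\theta_0(g)^{-1}$ is the unique continuous crossed homomorphism $\Pi\to V$ that vanishes on $\Gamma$ and sends $y_i$ to $v_i$. It follows that $\xi_\bv$ depends linearly on $\bv$.

\begin{notation}
Let $E$ be a filling, and let $\psi:E\to P$ be a homomorphism with $\psi\sigma=\bar\rho$. Let $E$ act on $V$ through $\psi$. We denote by $W_\psi\subset V^4$ the subspace of those $\bv$ for which there is a crossed homomorphism $\xi:E\to V$ with $\xi\sigma=\xi_\bv$ and $\xi\tau=0$.
\end{notation}

\begin{lem}\label{lem:isotropy}
If $\bv,\bv'\in W_\psi$, then in $D$
\[
v_1\otimes v_2'-v_2\otimes v_1'+v_3\otimes v_4'-v_4\otimes v_3'=0.
\]
\end{lem}

\begin{proof}
Make $\mathcal H=V\times V\times D$ into a group by
\[
(v,v',s)(u,u',t)=(v+u,\ v'+u',\ s+t+v\otimes u').
\]
The group $P$ acts on $\mathcal H$ by automorphisms, trivially on $D$. We obtain a central extension of finite $p$-groups
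\[
0\to D\to\mathcal H\rtimes P\to(V\times V)\rtimes P\to1,
\]
which splits over $P$.

Let $\xi$ and $\xi'$ be crossed homomorphisms on $E$ that witness $\bv,\bv'\in W_\psi$. Together with $\psi$ they define a homomorphism $f:E\to(V\times V)\rtimes P$. Let $e\in H^2(E;D)$ be the pullback along $f$ of the class of the extension. Since $f\tau$ takes values in $P$, we have $\tau^*e=0$. As $E$ is a filling, $\langle e,\sigma_*[S]\rangle=0$.

Up to sign, $\langle e,\sigma_*[S]\rangle$ is the value of the relator of $S$ on any lifts to $\mathcal H\rtimes P$ of the images of the generators under $f\sigma$. Let $\chi:\Pi\to\mathcal H\rtimes P$ extend $\Gamma\to P$ and send $y_i$ to $(v_i,v_i',0)$. By the description of $\xi_\bv$ and $\xi_{\bv'}$ above, the images of the $x_j$ and of $z^*$ under $\chi$ are such lifts. The value of the relator is therefore
\[
\chi(w(z^*))=[\chi y_1,\chi y_2][\chi y_3,\chi y_4].
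\]
The commutator of $(v,v',0)$ and $(u,u',0)$ is $v\otimes u'-u\otimes v'$, which gives the formula.
\end{proof}

\subsection{Counting deformations}

We keep Notation \ref{notn:U}. For a finite $\Lambda$-module $N$, let $\mu(N)=\dim N_P$. Since $\Lambda$ is local, this is the minimal number of generators of $N$.

\begin{lem}\label{lem:counts}
The following estimates hold.
\begin{enumerate}
\item If $N'\subset N$ is a submodule of codimension $c$, then $\mu(N')\leq\mu(N)+dc$.
\item $\mu(V)\leq 2d(\ell+1)$.
\item For every open normal subgroup $\Delta$ of $\Gamma$ there is a constant $h$, independent of $U$, such that $V\cap q(\Delta)$ has codimension at most $h(\ell+1)$ in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sequence $H_1(P;N/N')\to N'_P\to N_P$ is exact. Its first term has dimension at most $dc$, because $P$ has $d$ generators.

\smallskip\noindent(2) The group $\bar Q=Q/[V,Q]$ is a central extension of $P$ by $V_P$. By Lemma \ref{lem:hensel}(1), every element of $[\bar Q,\bar Q]$ has the form $\prod_j[x_j,c_j]$. This product depends only on the images of the $c_j$ in $P$, so $[\bar Q,\bar Q]$ has order at most $p^{d\ell}$. The abelianization of $\bar Q$ has $d$ generators and exponent at most $p^{\ell+1}$. Hence $|\bar Q|\leq p^{2d(\ell+1)}$.

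\smallskip\noindent(3) The group $\Gamma/\Delta$ has a subnormal series with finitely many, say $h$, cyclic factors. Its quotient $Q/q(\Delta)$ has exponent at most $p^{\ell+1}$, and thus order at most $p^{h(\ell+1)}$.
\end{proof}

\begin{thm}\label{thm:group}
Let $\Gamma$ be a complete group. If $H_2(\Gamma;\F)$ is countable, then there is a constant $C$ such that
\[
\dim V\otimes_PV\leq C(\ell+1)^3
\]
for every open normal subgroup $U$ of index $p^\ell$, where $P=\Gamma/U$ and $V=U/\overline{[U,U]U^p}$.
\end{thm}

\begin{proof}
Choose $\Gamma_0$, $E$, $z$ and $\Delta$ as in Lemma \ref{lem:baire}, with $E$ generated by $\tau(\Gamma_0)$ and $k$ further elements. Choose $z^*$ as in Proposition \ref{prop:formal}. None of these choices depends on $U$, and neither do the implied constants below. Set $L=\ell+1$ and
\[
U'=\Delta\cap U,\qquad N=\Delta\cap\ker q,\qquad V'=U'/N=V\cap q(\Delta).
\]
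The subgroups $U'$ and $N$ are open and normal, and $V'$ is a submodule of $V$. By Lemma \ref{lem:counts}, the numbers $\dim V/V'$, $\mu(V)$ and $\mu(V')$ are all $O(L)$.

Fix $a\in V'$. For $(\lambda,b)\in\Lambda\times V'$, let
\[
\bv(\lambda,b)=(\lambda a,\ b,\ \bar\lambda b,\ a).
\]

\smallskip\noindent\emph{Step 1: for $\bv=\bv(\lambda,b)$, there is a homomorphism $\phi_{\lambda,b}:E\to Q$ with $\phi_{\lambda,b}\sigma=\rho_\bv$ and $\phi_{\lambda,b}\tau=q|_{\Gamma_0}$.}

Since $[U',U']\subset N$ and $N/N_2$ is central in $\Gamma/N_2$, the commutator induces a pairing $\kappa:V'\times V'\to N/N_2$ that is biadditive, alternating and $P$-invariant. Consequently
\[
\kappa(\lambda a,b)+\kappa(\bar\lambda b,a)=0.
\]
Lift the entries of $\bv$ to $u_1,\dots,u_4\in U'$. The equation says that $[u_1,u_2][u_3,u_4]\in N_2$.

Let $\Theta:\Pi\to\Gamma$ be the identity on $\Gamma$ and send $y_i$ to $u_i$. Then $\Theta(z^*)$ is congruent to $z$ modulo $U'$, and $w(\Theta(z^*))\in N_2$. By Lemmas \ref{lem:adm} and \ref{lem:hensel}(1), we can multiply its entries by elements of $N$ to obtain a point of $Z$.

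This point lies in $z\Delta^{4+d}$, and its image in $Q^{4+d}$ is $\theta_\bv(z^*)$. By density, some point with the same image extends over $E$. Composing the extension with $q$ gives $\phi_{\lambda,b}$.

\smallskip\noindent\emph{Step 2: there are subspaces $\Lambda_0\subset\Lambda$ and $V_0\subset V$, both of codimension $O(L)$, such that $\lambda a\otimes b=0$ in $D$ for all $\lambda\in\Lambda_0$ and $b\in V_0$.}

Colour each pair $(\lambda,b)$ by the composite of $\phi_{\lambda,b}$ with $Q\to P$. These composites all agree on $\tau(\Gamma_0)$, so there are at most $p^{k\ell}$ colours. Some colour $\psi$ therefore occupies a proportion at least $p^{-k\ell}$ of $\Lambda\times V'$.

If $(\lambda,b)$ and $(\lambda',b')$ both have colour $\psi$, then $e\mapsto\phi_{\lambda,b}(e)\phi_{\lambda',b'}(e)^{-1}$ is a crossed homomorphism $E\to V$. It shows that
\[
\bv(\lambda,b)-\bv(\lambda',b')\in W_\psi.
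\]

There is a $b_0$ such that $(\lambda,b_0)$ has colour $\psi$ for a proportion at least $p^{-k\ell}$ of all $\lambda$. The differences of these $\lambda$ span a subspace $\Lambda_0$ of codimension at most $k\ell$, and
\[
(\lambda a,\,0,\,\bar\lambda b_0,\,0)\in W_\psi\qquad\text{for all }\lambda\in\Lambda_0.
\]
In the same way, there are $\lambda_0\in\Lambda$ and a subspace $V_0$ of codimension at most $k\ell$ in $V'$ such that
\[
(0,\,b,\,\bar\lambda_0b,\,0)\in W_\psi\qquad\text{for all }b\in V_0.
\]
Lemma \ref{lem:isotropy}, applied to these two vectors, gives $\lambda a\otimes b=0$.

\smallskip\noindent\emph{Step 3: the subspace $a\otimes V$ of $D$ has dimension $O(L^2)$.}

Let $J$ be the left ideal generated by $\Lambda_0$. It has codimension $O(L)$, so $\mu(J)=O(L)$ by Lemma \ref{lem:counts}(1). By Nakayama's lemma, $J$ has generators $\lambda_1,\dots,\lambda_{\mu(J)}$ that belong to $\Lambda_0$. Then $\bar J=\sum_i\bar\lambda_i\Lambda$, whence
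\[
a\otimes\bar JV=\sum_i\lambda_ia\otimes V.
\]
Each summand has dimension at most $\dim V/V_0=O(L)$, by Step 2. Moreover
\[
\dim V/\bar JV\leq\mu(V)\dim\Lambda/\bar J=O(L^2).
\]
This proves Step 3.

\smallskip
To conclude, let $a$ run through a minimal set of generators of $V'$. The subspaces $a\otimes V$ span the image of $V'\otimes V$ in $D$, which thus has dimension $O(L^3)$. The quotient of $D$ by this image is $(V/V')\otimes_PV$, whose dimension is at most $\mu(V)\dim V/V'=O(L^2)$.
\end{proof}

\section{Obstructions to codescent}

We now transfer Theorem \ref{thm:group} to spaces and find large classes of spaces that violate it. We then return to the comonads of \cite{HK}.

A space is of \emph{finite type} if it is equivalent to a CW complex with finitely many cells in each dimension. A \emph{$p$-cover} is a connected regular cover whose deck group is a finite $p$-group, possibly trivial. Betti numbers are taken with coefficients in $\F$, and $R$ denotes $\Z$ or $\F$.

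\subsection{The general obstruction theorem}

\begin{lem}\label{lem:onto}
Let $X$ be connected and of finite type. Let $\Gamma$ be the pronilpotent completion of $\pi_1X$ if $R=\Z$, and its pro-$p$ completion if $R=\F$. Then $H_2(R_\infty X;\F)$ surjects onto $H_2(\Gamma;\F)$.
\end{lem}

\begin{proof}
By Theorem \ref{fact:tower}, $\pi_1R_\infty X$ is an extension of $\Gamma$ by $K=\lim^1_n\pi_2Y_n$, where each $\pi_2Y_n$ is finitely generated. The functor $\lim^1$ is right exact and vanishes on towers of finite groups, so $K/pK=0$.

The five-term exact sequence now shows that $H_2(\pi_1R_\infty X)\to H_2(\Gamma)$ is surjective. So is $H_2(R_\infty X)\to H_2(\pi_1R_\infty X)$, by Hopf's theorem.
\end{proof}

\begin{thm}\label{thm:space}
Let $X$ be connected and of finite type. Suppose that $H_2(R_\infty X;\F)$ is countable, as is the case if $X$ is $R$-good. Then there is a constant $C$ such that every $p$-cover $X'\to X$, with deck group $P$ of order $p^\ell$, satisfies
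\[
\dim H_1(X')\otimes_PH_1(X')\leq C(\ell+1)^3
\qquad\text{and}\qquad
b_1(X')^2\leq C\,p^{\ell}(\ell+1)^3.
\]
\end{thm}

\begin{proof}
The finite $p$-quotients of $\pi_1X$ are the continuous finite $p$-quotients of $\Gamma$. The cover therefore corresponds to an open normal subgroup $U$, and $H_1(X')\cong V$ as $P$-modules. The first inequality follows from Lemma \ref{lem:onto} and Theorem \ref{thm:group}. The second follows from the first, since $V\otimes V$ is generated over $\F[P]$ by $\dim V\otimes_PV$ elements.
\end{proof}

\begin{rem}
The square-root bound on $b_1(X')$ is optimal under the countability hypothesis, up to the logarithmic factor. Let $f=T^2-T+1$ and $\pi=\F[T^{\pm1},f^{-1}]\rtimes\Z^2$, where the generators of $\Z^2$ act by $T$ and $f$. This metabelian group is finitely presented \cite{Baumslag}. By \cite{IM16}, $H_2(\pi)$ surjects onto the second homology of its pro-$p$ completion, which is thus finite.

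The preimage of $p^m\Z^2$ has index $p^{2m}$, and its first homology contains $\F[T]/(T-1)^{p^m}$. For a finite complex $X$ with this fundamental group, $\pi_1(\F)_\infty X$ is the pro-$p$ completion, the higher homotopy of $(\F)_\infty X$ is not constrained by this argument, and the example should be read as a statement about Theorem \ref{thm:group}.
\end{rem}

\subsection{Goodness and the Golod--Shafarevich inequality}

A pro-$p$ group is \emph{Golod--Shafarevich} if it has a presentation with $d<\infty$ generators and relators of degrees $n_i$ such that
\begin{equation}\label{eq:GS}
\varepsilon(t):=dt-\sum_it^{n_i}-1>0
\end{equation}
for some $0<t<1$. Degrees are recalled in Appendix \ref{app:groups}.

\begin{notation}
Fix $t$. For a finite-dimensional vector space with a filtration $N=N^0\supset N^1\supset\cdots$ that reaches $0$, let
\[
\omega(N)=\sum_{n\geq0}\dim(N^n/N^{n+1})\,t^n=(1-t)\sum_{n\geq0}\dim(N/N^{n+1})\,t^n.
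\]
This weight is additive for induced and quotient filtrations, and multiplicative for tensor products. We filter the group algebra of a finite $p$-group by the powers of its augmentation ideal $I$.
\end{notation}

\begin{lem}\label{lem:weight}
Let $G$ be a pro-$p$ group satisfying \eqref{eq:GS}, and let $U$ be an open normal subgroup. With Notation \ref{notn:U},
\[
\dim V\otimes_PV\geq\varepsilon(t)^2\,\omega(\Lambda).
\]
\end{lem}

\begin{proof}
Consider the exact sequence $0\to V\to A\to I\to0$ of Theorem \ref{fact:fox}. Filter $A$ by $A^0=A$ and $A^n=I^{n-1}A$ for $n\geq1$. Let $\alpha_n=\dim\Lambda/I^n$, with $\alpha_n=0$ for $n\leq0$. The presentation of $A$ gives
\[
\dim A/A^{n+1}\geq d\,\alpha_n-\sum_i\alpha_{n+1-n_i},
\]
and therefore $\omega(A)\geq(dt-\sum_it^{n_i})\,\omega(\Lambda)$.

The quotient filtration on $I$ is by the ideals $I^n$, so $\omega(I)=\omega(\Lambda)-1$. For the induced filtration on $V$ we conclude that
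\[
\omega(V)\geq\varepsilon(t)\,\omega(\Lambda).
\]

Give $N=V\otimes V$ the tensor product filtration and the diagonal action, so that $IN^n\subset N^{n+1}$. Let $g=\dim V\otimes_PV$. There is a surjection $\Lambda^g\to N$, and it carries $I^n\Lambda^g$ into $N^n$. Hence $\omega(V)^2=\omega(N)\leq g\,\omega(\Lambda)$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:GS}
Let $G$ be a finitely generated pro-$p$ group with an open normal Golod--Shafarevich subgroup.
\begin{enumerate}
\item The group $H_2(G;\F)$ is uncountable.
\item If $X$ is connected and of finite type, and $G$ is the pro-$p$ completion of $\pi_1X$, then $H_2(R_\infty X;\F)$ is uncountable for both $R=\Z$ and $R=\F$. In particular, $X$ is $\Z$-bad and $\F$-bad.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G_1$ be the subgroup, with a presentation satisfying \eqref{eq:GS} at $t$. Choose $0<s<t$ at which \eqref{eq:GS} still holds. Let $D_n$ be the Zassenhaus filtration of $G_1$, and let $c_n=\dim D_n/D_{n+1}\leq d^n$. By Theorem \ref{fact:jennings}, $\sum_nc_ns^n$ diverges. Thus $c_ms^m\geq m^{-2}$ for infinitely many $m$.

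For such an $m$, let $U=D_{m+1}$, which is normal in $G$. Set $P=G/U$ and $P_1=G_1/U$. Jennings's formula, together with the inequality $1+x\geq2^x$ on $[0,1]$, gives
\[
\log_2\omega(\F[P_1])\geq c_m\log_2(1+t^m)\geq c_mt^m\geq m^{-2}(t/s)^m.
\]
A module with $g$ generators over $\F[P]$ has at most $[G:G_1]\,g$ generators over $\F[P_1]$. Lemma \ref{lem:weight} therefore yields
\[
\dim V\otimes_PV\geq\frac{\varepsilon(t)^2}{[G:G_1]}\;2^{\,m^{-2}(t/s)^m}.
\]
On the other hand, $\ell=\log_p|P|\leq\log_p[G:G_1]+md^m$.

The lower bound is doubly exponential in $m$, while $(\ell+1)^3$ is at most exponential. The conclusions of Theorems \ref{thm:group} and \ref{thm:space} thus fail, which proves (1) and (2).
\end{proof}

\begin{cor}\label{cor:betti}
Let $X$ be connected and of finite type. If some $p$-cover $X'$ of $X$ satisfies
\[
b_1(X')\geq2\qquad\text{and}\qquad b_2(X')<b_1(X')^2/4,
\]
then $X$ is $\Z$-bad and $\F$-bad.
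\end{cor}

\begin{proof}
The pro-$p$ completion of $\pi_1X'$ is open and normal in that of $\pi_1X$. By Theorem \ref{fact:rank}, it has a presentation with $d=b_1(X')$ generators and $r\leq b_2(X')$ relators, all of degree at least $2$. The polynomial $dt-rt^2-1$ is positive at $t=2/d\leq1$, and hence at some point of $(0,1)$.
\end{proof}

\begin{ex}\label{ex:T}
For large $p$, Ershov constructed finitely presented groups with property (T) whose pro-$p$ completions are Golod--Shafarevich \cite{E08}. Their subgroups of finite index have no infinite solvable quotients. By Theorem \ref{thm:GS}, every finite complex with such a fundamental group is nevertheless bad.
\end{ex}

\subsection{Goodness in dimensions two and three}

The class in the next theorem includes the presentation complexes of one-relator groups on at least two generators. It also includes, up to homotopy, the compact orientable $3$-manifolds with non-empty boundary and no boundary spheres.

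\begin{thm}\label{thm:two}
Let $X$ be a finite connected $2$-complex with $\chi(X)\leq0$, and let $G$ be the pro-$p$ completion of $\pi_1X$. The following are equivalent.
\begin{enumerate}
\item $X$ is $\F$-good.
\item Every $p$-cover of $X$ has $b_1\leq2$.
\item The group $G$ is $\Z_p$ or an extension of $\Z_p$ by $\Z_p$, and $X\to BG$ is a mod $p$ homology equivalence and a model for the $\F$-completion of $X$.
\end{enumerate}
\end{thm}

\begin{proof}
A $p$-cover of degree $n$ has
\[
b_2=b_1-1+n\chi(X)\leq b_1-1.
\]
If $b_1\geq3$, then $b_1-1<b_1^2/4$. Thus (1) implies (2), by Corollary \ref{cor:betti}. It is clear that (3) implies (1).

Assume (2). As $\chi(X)\leq0$, there is a surjection $G\to\Z_p$, so $G$ is infinite. The inverse limit of the cellular chain complexes of the $p$-covers is a complex of free $\F[[G]]$-modules of length $2$. Its homology is the inverse limit of the homology of the covers. This is $\F$ in degree $0$ and vanishes in degree $1$.

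In degree $2$ the homology has dimension at most $1$, since every cover has $b_2\leq1$. It therefore consists of $G$-invariant elements of a free module, and these vanish because $G$ is infinite. The complex is thus a free resolution of $\F$. It follows that $H_*(X)\cong H_*^{\cont}(G)$, and that $G$ has finite cohomological dimension and so is torsion-free. By Theorem \ref{fact:towerlemma}, applied to the classifying spaces of a cofinal sequence of finite quotients of $G$, the $\F$-completion of $X$ is $BG$.

Let $N$ be the kernel of $G\to\Z_p$. The preimage of $p^m\Z_p$ has first continuous homology $\F\oplus H_1^{\cont}(N)_{p^m\Z_p}$. By (2), these coinvariants have dimension at most $1$ for every $m$, and so does their limit $H_1^{\cont}(N)$. Hence $N$ is procyclic, i.e., trivial or $\Z_p$.

The discrete and the continuous mod $p$ homology of $\Z_p$ are both exterior on one generator. Comparing the spectral sequences of the extension, we find that $H_*(G)\cong H_*^{\cont}(G)$. This proves (3).
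\end{proof}

\begin{ex}
The complement of a link in $S^3$ with $n$ components has $b_1=n$ and $b_2=n-1$. If $n\geq3$, it is bad over $\Z$ and over every $\F$.
\end{ex}

\begin{thm}\label{thm:three}
Let $X$ be a closed, connected, orientable $3$-manifold. If $X$ is $\F$-good or $\Z$-good, then every $p$-cover of $X$ has $b_1\leq4$, and the pro-$p$ completion of $\pi_1X$ is $p$-adic analytic.
\end{thm}

\begin{proof}
Every $p$-cover has $b_2=b_1$, by Poincar\'e duality. Since $b_1<b_1^2/4$ when $b_1\geq5$, the first assertion follows from Corollary \ref{cor:betti}. Every open normal subgroup of the pro-$p$ completion then has at most four generators, and Theorem \ref{fact:rank} applies.
\end{proof}

\begin{rem}\label{rem:open}
We prove no converse to Theorem \ref{thm:three}. When the $\F$-completion is $BG$ for an open subgroup $G$ of $\mathrm{SL}_2(\Z_p)$, goodness amounts to $H_*(G)\cong H_*^{\cont}(G)$. This is a $p$-adic analogue of Milnor's conjecture on Lie groups made discrete \cite{Milnor}, which we do not address.

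Moreover, our obstruction depends only on the fundamental group. It cannot be sufficient for goodness in general, as Bousfield's example $S^1\vee S^2$ shows.
\end{rem}

\subsection{Goodness and the three comonads}

Let $L$ be $\tilZ$, $\Sigma^r$ with $r\geq1$, or $\Sigma^\infty$, and let $\mathbb K$ be the associated comonad. Hess and K\k{e}dziorek prove in \cite[Sections 2 and 3]{HK} that the comparison functor from pointed simplicial sets to $\mathbb K$-coalgebras is an equivalence of categories. They also construct a model structure on $\mathbb K$-coalgebras whose cofibrations and weak equivalences are created by the forgetful functor.

\begin{prop}\label{prop:unit}
For each of these comonads, the derived unit at any pointed simplicial set $X$ is an integral homology equivalence. For $L=\tilZ$ it is Bousfield's homology localization, and it agrees with $X\to\Z_\infty X$ if and only if $X$ is $\Z$-good.
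\end{prop}

\begin{proof}
Under the equivalence of categories, a fibrant replacement of the coalgebra $LX$ corresponds to a map $X\to X^{\mathrm f}$, which is the derived unit. The functor $L$ sends this map to a weak equivalence, so it is a homology equivalence.

The map $\tilZ f$ is a cofibration exactly when $f$ is injective, and a weak equivalence exactly when $f$ is a homology equivalence. For $L=\tilZ$, the model structure is therefore the pointed version of that of \cite{B75}. The space $\Z_\infty X$ is local, being a homotopy limit of simplicial abelian groups. It is thus the localization of $X$ exactly when $X$ is good.
\end{proof}

\begin{rem}
The identification of the derived unit with the Bousfield--Kan completion in \cite[Section 3.2]{HK} consequently requires $X$ to be $\Z$-good, as it is when simply connected. The extra codegeneracy used there exists only after applying the forgetful functor, which need not preserve totalizations.
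\end{rem}

\begin{cor}
Let $X$ be connected and of finite type. Suppose that, for some prime $p$, the $p$-covers of $X$ violate \eqref{eq:main} for every $C$, as happens under the hypotheses of Theorem \ref{thm:GS}(2) or Corollary \ref{cor:betti}. Then for none of the three comonads is the target of the derived unit at $X$ weakly equivalent to $\Z_\infty X$.
\end{cor}

\begin{proof}
The second mod $p$ homology of the first space is finite, by Proposition \ref{prop:unit}. That of the second is uncountable, by Theorem \ref{thm:space}.
\end{proof}

\appendix

\section{Completions of spaces}\label{app:spaces}

A space $X$ is \emph{$R$-good} if the Bousfield--Kan completion $X\to R_\infty X$ induces an isomorphism on $H_*(-;R)$, and \emph{$R$-bad} otherwise.

\begin{fact}[{\cite[IV.4, IX.3]{BK}}]\label{fact:tower}
Let $X$ be connected and of finite type, and let $\Gamma$ be as in Lemma \ref{lem:onto}. Then $R_\infty X$ is equivalent to the limit of a tower of fibrations $\{Y_n\}$ of connected spaces with finitely generated homotopy groups, and there is an exact sequence
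\[
1\to{\lim_n}^1\pi_2Y_n\to\pi_1R_\infty X\to\Gamma\to1.
\]
\end{fact}

To construct the tower, model $X$ by a reduced simplicial set that is finite in each degree. Let $Y_n$ classify the quotient of its Kan loop group by the $n$-th term of the lower central series, or of its mod $p$ version. These quotients are finitely generated and nilpotent in each degree, so their homotopy groups are finitely generated.

\begin{fact}[{\cite[III.6.4]{BK}}]\label{fact:towerlemma}
Let $X\to\{Y_n\}$ be a map to a tower of fibrations of $R$-nilpotent spaces. If $H_i(X;R)\to\{H_i(Y_n;R)\}$ is a pro-isomorphism for every $i$, then $X\to\lim_nY_n$ is a model for the $R$-completion.
\end{fact}

\section{Pro-$p$ group techniques}\label{app:groups}

Let $G$ be a finitely generated pro-$p$ group, and let $\mathbf I$ be the augmentation ideal of $\F[[G]]$. The \emph{Zassenhaus filtration} consists of the open characteristic subgroups $D_n=G\cap(1+\mathbf I^n)$. Let $c_n=\dim D_n/D_{n+1}$. The \emph{degree} of a relator is the largest $n$ such that it lies in the $n$-th term of the Zassenhaus filtration of the free pro-$p$ group.

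\begin{fact}[{Jennings; Golod--Shafarevich; see \cite{DDMS}, \cite{E12}}]\label{fact:jennings}
If $I$ is the augmentation ideal of $\F[G/D_{m+1}]$, then
\[
\sum_n\dim(I^n/I^{n+1})\,t^n=\prod_{i\leq m}\big(1+t^i+\cdots+t^{(p-1)i}\big)^{c_i}.
\]
If $G$ has a presentation satisfying \eqref{eq:GS} at some $0<s<1$, then $\sum_nc_ns^n=\infty$.
\end{fact}

\begin{fact}[{see \cite[Chapter V, \S6]{NSW}}]\label{fact:fox}
Suppose that $G$ has $d$ generators and relators of degrees $n_i$. Let $U$ be open and normal, and let $I$ be the augmentation ideal of $\Lambda=\F[G/U]$. There is an exact sequence of $\Lambda$-modules
\[
0\to U/\overline{[U,U]U^p}\to A\to I\to0,
\]
where $A=\Lambda\otimes_{\F[[G]]}\mathbf I$. The module $A$ is the quotient of $\Lambda^d$ by the submodule generated by the vectors of Fox derivatives of the relators. The $i$-th of these vectors has its entries in $I^{n_i-1}$.
\end{fact}

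\begin{fact}[{\cite[I.2.6, I.4]{Serre}; \cite{LM}, \cite{DDMS}}]\label{fact:rank}
If $X$ is connected and of finite type, then the pro-$p$ completion of $\pi_1X$ has a presentation with $b_1(X)$ generators and at most $b_2(X)$ relators, all of degree at least $2$.

A pro-$p$ group whose open normal subgroups can be generated by a bounded number of elements is $p$-adic analytic.
\end{fact}

\end{document}
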